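\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\numberwithin{equation}{section}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[equation]{Example}

\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\RP}{{\mathbb R}{\mathbb P}}
\newcommand{\calO}{{\mathcal O}}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}

\begin{document}
\title[Coaxial faces for a pair of tensors]{Coaxial Faces of the Convex Hull of a Rotating Pair of Tensors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Longinetti, Sgheri, and Sottile on the
faces of the convex hull of an $SO(3)$-orbit of a pair of anisotropic tensors.
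For certain special pairs the original statement is false, because there are
faces of dimension seven. We determine these pairs and prove the corrected
statement for every linearly independent pair.
\end{abstract}

\maketitle

\section*{Introduction}

The convex hull of an orbit of a compact group looks the same at every vertex,
yet its larger faces can be hard to describe. We consider an example from the
study of proteins. A paramagnetic ion bound to one domain of a flexible protein
has an anisotropic susceptibility tensor, which lies in the space $W$ of real
symmetric $3\times 3$ matrices of trace zero. Measurements on a second, moving
domain give an average of rotations of this tensor. With two ions whose tensors
$\chi_1,\chi_2$ are linearly independent, the possible averages fill out the
convex hull $V\subset W^2\simeq\R^{10}$ of the $SO(3)$-orbit of
$\chi=(\chi_1,\chi_2)$. The number of orientations needed to account for an
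arbitrary measurement is the {\it Carath\'eodory number} of $V$.

Building on work of Gardner, Longinetti, and Sgheri~\cite{GLS}, Longinetti,
Sgheri, and Sottile~\cite{LSS} studied $V$ through its {\it coaxial faces}, the
proper faces preserved by the stabilizer of a line in $\R^3$. Their main
result~\cite[Theorem~5.6]{LSS} makes three assertions. First, no proper face
has dimension above $6$. Second, the $3$-dimensional family of coaxial faces
sweeps out a $9$-dimensional part of the boundary exactly when $\chi_1$ and
$\chi_2$ have no common eigenvector. Third, under that condition almost every
coaxial face is a $6$-dimensional facet with Carath\'eodory number~$4$.

The first two assertions need a correction. For $w\in W^2$ and $\alpha$ in the
unit circle $S^1\subset\R^2$, write $w_\alpha:=\alpha_1w_1+\alpha_2w_2$. For a
unit vector $e\in\R^3$, let $F_{e,\alpha}$ be the face of $V$ where
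$e^Tw_\alpha e$ is largest. A {\it top eigenvector} is an eigenvector for the
largest eigenvalue. We call $\alpha$, and the faces $F_{e,\alpha}$,
{\it exceptional} if $(u^T\chi_1u,\,u^T\chi_2u)$ is not constant as $u$ runs
over the unit top eigenvectors of $\chi_\alpha$. We prove the following.
\medskip

\noindent{\bf Theorem~\ref{T:main}.}
{\it Let $\chi_1,\chi_2\in W$ be linearly independent.
\begin{enumerate}
\item Exceptional faces have dimension $7$. All other proper faces of\/ $V$
 have dimension at most $6$.
\item The coaxial faces are the $F_{e,\alpha}$, a family parameterized by
 $\RP^2\times S^1$. Their union is a $9$-dimensional subset of the boundary
 of\/ $V$ if and only if $\chi_1,\chi_2$ have no common eigenvector or some
 $\alpha$ is exceptional.
\item Suppose that $\chi_1,\chi_2$ have no common eigenvector. For $\alpha$
 outside a finite set, the faces in this family are pairwise distinct facets
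 of dimension $6$ and Carath\'eodory number $4$.
\end{enumerate}}
\medskip

When no $\alpha$ is exceptional, this is precisely the theorem of~\cite{LSS}.
That is the general case, as the tensors with a repeated eigenvalue form a
surface in the projective $4$-space of $W$, which a general line misses. When
some $\alpha$ is exceptional, the statement in~\cite{LSS} fails; see
Example~\ref{Ex:seven}. Thus we obtain the original theorem for every pair for
which it is true. Its third assertion holds without change, as does the
bound of $8$ on the Carath\'eodory number of $V$.

The proof in~\cite{LSS}, the only one we know, uses isotypical decompositions,
representations of real and complex type, a theorem of Curto and Fialkow on
moment matrices, and a case analysis of how a cone meets a convex body. We use
none of these. One derivative bounds the dimension of every face that is not
coaxial. A binary cubic shows that only finitely many $\alpha$ are degenerate.
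The intermediate value theorem, applied to a sum of two gauge functions, shows
that four vertices suffice. We also prove two points left implicit
in~\cite{LSS}: that three vertices do not suffice, and that the faces in the
family are distinct.

We keep from~\cite{LSS} the faces $F_{e,\alpha}$, the averaging argument that
identifies them, the description of a general one by two circles, and the plan
of using two points from each circle. The derivative argument expresses the
known fact that a face lies in the normal space to the orbit of its supporting
vector; see Shi~\cite[Proposition~3.1]{Shi}, who extends work of Biliotti,
Ghigi, and Heinzner~\cite{BGH}. The facts about the curve $(z,z^2)$ which we
reprove go back to Carath\'eodory~\cite{Ca}; see also Sanyal, Sottile, and
Sturmfels~\cite[Section~5]{SSS}.

Section~\ref{S:tensors} contains the linear algebra and Section~\ref{S:faces}
the general facts about faces of $V$. In Section~\ref{S:coaxial} we describe
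the coaxial faces and prove Theorem~\ref{T:main}.

\section{Pairs of anisotropic tensors}\label{S:tensors}

We fix coordinates on $W$ and then examine the eigenvectors of the tensors
$\chi_\alpha$. Throughout, $\chi_1$ and $\chi_2$ are linearly independent.

\subsection{Rotations and coaxial subgroups}

A rotation $R$ acts on $W$ by $R.X:=RXR^T$. The diagonal action on $W^2$
preserves the inner product $\langle v,w\rangle:=\tr(v_1w_1+v_2w_2)$. For a
unit vector $e$, the {\it coaxial subgroup} is
$Q_e:=\{R\in SO(3)\mid Re=\pm e\}$.

Let $e_1,e_2,e_3$ be the standard basis of $\R^3$ and put $n:=e_2+ie_3$. We
identify $W$ with $\R\times\C^2$ using the coordinates
\begin{equation}\label{Eq:coords}
 (e_1^TXe_1,\ e_1^TXn,\ n^TXn)\ =\
 (X_{11},\ X_{12}+iX_{13},\ X_{22}-X_{33}+2iX_{23})\,.
\end{equation}
The rotations $R$ about $e_1$ correspond to the complex numbers $z$ of modulus
$1$ through $R^Tn=zn$. Such a rotation multiplies the three coordinates by $1$,
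$z$, and $z^2$. The half-turn $\diag(-1,-1,1)$, which represents the other
coset in $Q_{e_1}$, conjugates them. In particular, a tensor fixed by all
rotations about an axis $e$ is a multiple of $ee^T-\frac13I$.

\subsection{Simple and regular parameters}

Given $\alpha\in S^1$, we always write $\beta:=(-\alpha_2,\alpha_1)$. Call
$\alpha$ {\it simple} if $\chi_\alpha$ has three distinct eigenvalues
$\lambda_1>\lambda_2>\lambda_3$. In that case let $u_1,u_2,u_3$ be a
corresponding positively oriented orthonormal basis of eigenvectors, and set
\[
  B_{jk}\ :=\ u_j^T\chi_\beta u_k\,.
\]
Call $\alpha$ {\it regular} if it is simple, $(B_{12},B_{13})\neq(0,0)$, and
$B_{23}\neq0$.

\begin{lemma}\label{L:regular}
All but finitely many $\alpha$ are simple. If $\chi_1,\chi_2$ have a common
eigenvector, then no $\alpha$ is regular. Otherwise, at most three simple
$\alpha$ are not regular.
\end{lemma}

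\begin{proof}
The odd function $\det\chi_\alpha$ vanishes somewhere on $S^1$, and there the
eigenvalues are $\lambda,0,-\lambda$ with $\lambda\neq0$. So the discriminant
of the characteristic polynomial of $\chi_\alpha$ is a nonzero form in
$\alpha$, and it has finitely many zeros on $S^1$.

Let $\alpha$ be simple. A common eigenvector must be a multiple of some $u_j$,
so there is one if and only if at least two of $B_{12},B_{13},B_{23}$ vanish.
This gives the second claim.

Now assume that there is no common eigenvector. Then the skew matrix
$[\chi_1,\chi_2]=[\chi_\alpha,\chi_\beta]$ is nonzero, so its image is a plane
$H$. This plane and the cubic form
\[
  f(x)\ :=\ \det(x,\chi_1x,\chi_2x)\ =\ \det(x,\chi_\alpha x,\chi_\beta x)
\]
do not depend on $\alpha$. Let $\alpha$ be simple but not regular, so that
$B_{23}=0$ and $B_{12}B_{13}\neq0$. Put $p:=\lambda_1-\lambda_2$ and
$q:=\lambda_1-\lambda_3$, so $0<p<q$. In the basis $u_1,u_2,u_3$ the commutator
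has entries $(\lambda_j-\lambda_k)B_{jk}$. Hence $H$ is spanned by $u_1$ and
$h:=pB_{12}u_2+qB_{13}u_3$. Subtracting $\lambda_1x$ from the middle column of
the last determinant gives
\begin{align*}
  f(u_1+sh)\ &=\ s\det\bigl(u_1,(\chi_\alpha-\lambda_1I)h,\chi_\beta u_1\bigr)+O(s^2)\\
             &=\ s\,(q^2-p^2)B_{12}B_{13}+O(s^2)\,.
\end{align*}
Thus $f|_H$ is a nonzero binary cubic, and $\R u_1$ is one of its at most three
roots. This root determines $\alpha$. Indeed, $u_1$ is an eigenvector of
$\chi_{\alpha'}$ only for $\alpha'=\pm\alpha$, and it is not a top eigenvector
of $-\chi_\alpha$.
\end{proof}

\section{Faces of the convex hull}\label{S:faces}

Let $\calO:=SO(3).\chi$ and $V:=\conv\calO$. As in~\cite{LSS}, a {\it face} $F$
is the set where a linear function attains its maximum on $V$, and a
{\it facet} is a maximal proper face. The {\it vertices} of $F$ are the points
of $F\cap\calO$, and $F$ is their convex hull. Its {\it Carath\'eodory number}
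is the least $k$ such that every point of $F$ is a convex combination of at
most $k$ vertices. Recall that a face strictly containing $F$ has larger
dimension, and that distinct faces have disjoint relative interiors.

For $w\in\calO$, the tensor $w_\alpha$ has the same eigenvalues as
$\chi_\alpha$, and therefore
\begin{equation}\label{Eq:vertices}
  w\in F_{e,\alpha}\quad\Longleftrightarrow\quad
  e\mbox{ is a top eigenvector of }w_\alpha\,.
\end{equation}
So $F_{e,\alpha}=F_{-e,\alpha}$ is a proper face, and
$R.F_{e,\alpha}=F_{Re,\alpha}$. In particular, $Q_e$ stabilizes $F_{e,\alpha}$.

\begin{lemma}\label{L:normal}
The coaxial faces are exactly the faces $F_{e,\alpha}$. Every other proper face
has dimension at most $6$.
\end{lemma}

\begin{proof}
Let $F$ be a proper face, on which $\langle Y,\cdot\,\rangle$ attains its
maximum. Suppose first that all rotations about some axis $e$ fix $Y$. After a
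positive scaling, $Y_j=\alpha_j(ee^T-\frac13I)$ with $\alpha\in S^1$. Then
$\langle Y,w\rangle=e^Tw_\alpha e$, and $F=F_{e,\alpha}$. This covers every
face stabilized by $Q_e$, since we may then replace $Y$ by its average over
$Q_e$ without changing $F$.

In the remaining case, $r.Y\neq0$ for every nonzero $r$ in the Lie algebra
$\mathfrak{so}_3$. As $r$ acts skew-adjointly, $\mathfrak{so}_3.Y$ is a
$3$-dimensional space orthogonal to $Y$. For $w\in F$, the function
$s\mapsto\langle Y,\exp(sr).w\rangle$ has a maximum at $0$, so
\[
  0\ =\ \langle Y,r.w\rangle\ =\ -\langle r.Y,w\rangle\,.
\]
Counting $\langle Y,\cdot\,\rangle$, four independent linear functions are
constant on $F$, and $\dim F\leq10-4$.
\end{proof}

\begin{lemma}\label{L:distinct}
Suppose that $F_{e,\alpha}\subset F_{e',\alpha'}$. If $\alpha'=\alpha$, then
$e'=\pm e$. If $\alpha$ is regular, then $\alpha'=\alpha$.
\end{lemma}

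\begin{proof}
Let $w$ be a vertex of $F_{e,\alpha}$ and let $E\neq\R^3$ be the top eigenspace
of $w_{\alpha'}$. Since $Q_e.w\subset F_{e',\alpha'}$, we have $Q_ee'\subset E$
by~\eqref{Eq:vertices}. Hence $e'=\pm e$ or $E=e^\perp$. If $\alpha'=\alpha$,
then $e\in E$, which rules out the second possibility.

Either way, $e$ is an eigenvector of $w_{\alpha'}$ as well as of $w_\alpha$. If
$\alpha$ is regular, then $w_1,w_2$ have no common eigenvector, so
$\alpha'=\pm\alpha$. Then $E$ is a line, and so $e'=\pm e$. As $e$ is not a top
eigenvector of $-w_\alpha$, we get $\alpha'=\alpha$.
\end{proof}

\section{Coaxial faces}\label{S:coaxial}

We restate our main result and discuss its consequences before proving it.

\begin{theorem}\label{T:main}
Let $\chi_1,\chi_2\in W$ be linearly independent.
\begin{enumerate}
\item Exceptional faces have dimension $7$. All other proper faces of\/ $V$
 have dimension at most $6$.
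\item The coaxial faces are the $F_{e,\alpha}$, a family parameterized by
 $\RP^2\times S^1$. Their union is a $9$-dimensional subset of the boundary
 of\/ $V$ if and only if $\chi_1,\chi_2$ have no common eigenvector or some
 $\alpha$ is exceptional.
\item Suppose that $\chi_1,\chi_2$ have no common eigenvector. For $\alpha$
 outside a finite set, the faces in this family are pairwise distinct facets
 of dimension $6$ and Carath\'eodory number $4$.
\end{enumerate}
\end{theorem}

\begin{example}\label{Ex:seven}
For $s\in\R$, let
\[
 \chi_1=\begin{pmatrix}1&0&0\\0&1&0\\0&0&-2\end{pmatrix}
 \qquad\mbox{and}\qquad
 \chi_2=\begin{pmatrix}1&0&s\\0&-1&1\\s&1&0\end{pmatrix}.
\]
Both $e_1$ and $e_2$ are top eigenvectors of $\chi_1$, and
$e_1^T\chi_2e_1\neq e_2^T\chi_2e_2$. So $\alpha=(1,0)$ is exceptional and $V$
has faces of dimension $7$. When $s\neq0$ there is no common eigenvector. When
$s=0$ the vector $e_1$ is one, yet the coaxial faces have a $9$-dimensional
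union. The argument in~\cite{LSS} treats each coaxial face as the convex hull
of a single $Q_e$-orbit, whereas the vertices of an exceptional face form
infinitely many orbits.
\end{example}

The bound of~\cite[Corollary~5.7]{LSS} survives the correction.

\begin{cor}
Every point of\/ $V$ is a convex combination of at most $8$ points of $\calO$.
\end{cor}

\begin{proof}
Each point of $V$ lies on a segment from $\chi$ to a point of a proper face
$F$, so it is enough that $7$ vertices suffice for $F$. If $\dim F\leq6$, this
is Carath\'eodory's theorem. Otherwise $F$ is exceptional, and its vertices are
the $R.\chi$ with $R^Te$ on a fixed great circle. They form a compact connected
set. By Fenchel's theorem~\cite{Fe}, each point in the convex hull of such a
subset of $\R^7$ is a convex combination of at most $7$ of its points.
\end{proof}

\subsection{Structure of a coaxial face}

It suffices to study $F:=F_{e_1,\alpha}$. Let $M>0$ be the largest eigenvalue
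of $\chi_\alpha$. For $w\in F$, the coordinates~\eqref{Eq:coords} of $w_\alpha$
have the form $(M,0,a)$, by~\eqref{Eq:vertices}. Let $(t,b,c)$ be those of
$w_\beta$. Then $(t,b,a,c)$ embeds $F$ affinely in $\R\times\C^3$, and the
$Q_{e_1}$-orbit of a vertex consists of the points
\begin{equation}\label{Eq:circles}
  (t,\ bz,\ az^2,\ cz^2)\qquad\mbox{and}\qquad
  (t,\ \bar bz,\ \bar az^2,\ \bar cz^2)\,,\qquad |z|=1\,.
\end{equation}

\begin{lemma}\label{L:seven}
If $\alpha$ is exceptional, then $\dim F=7$. Otherwise $\dim F\leq6$.
\end{lemma}

\begin{proof}
At a vertex $R.\chi$ we have $t=u^T\chi_\beta u$, where $u=R^Te_1$ is an
arbitrary unit top eigenvector of $\chi_\alpha$. If $\alpha$ is not
exceptional, then $t$ is constant and $\dim F\leq6$.

If $\alpha$ is exceptional, then $M$ is a double eigenvalue. Take a vertex $w$
with $w_\alpha=\diag(M,M,-2M)$. The upper left $2\times2$ block of $w_\beta$ is
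not scalar. Rotating $w$ about $e_3$ therefore gives a family of vertices along
which $a=3M$, while none of $t$, $b$, $c$ is constant. Suppose that an affine
function
\[
  \gamma_0+\gamma_1t+\re(\gamma_2b+\gamma_3a+\gamma_4c)\,,
  \qquad \gamma_0,\gamma_1\in\R,\quad\gamma_2,\gamma_3,\gamma_4\in\C\,,
\]
vanishes on $F$. Its Fourier coefficients on the first curve
in~\eqref{Eq:circles} vanish, so
$\gamma_0+\gamma_1t=\gamma_2b=\gamma_3a+\gamma_4c=0$ at every vertex. Our
family of vertices forces each $\gamma_j$ to be $0$. Thus $\dim F=7$.
\end{proof}

All faces with $\alpha$ regular turn out to be copies of one convex body,
\[
  K\ :=\ \conv\bigl\{(z,z^2,0),\ (z,0,z^2)\ \big|\ |z|=1\bigr\}\ \subset\ \C^3\,.
\]

\begin{lemma}\label{L:model}
If $\alpha$ is regular, then $F$ is affinely isomorphic to $K$. If $\alpha$ is
simple but not regular, then $\dim F\leq4$.
\end{lemma}

\begin{proof}
For simple $\alpha$, the vertices of $F$ are the $R.\chi$ with
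$R^Te_1=\pm u_1$, and they form a single orbit~\eqref{Eq:circles}. Taking $R$
with rows $u_1^T,u_2^T,u_3^T$ gives
\[
  b=B_{12}+iB_{13}\,,\qquad a=\lambda_2-\lambda_3>0\,,\qquad c-\bar c=4iB_{23}\,.
\]
Choose $\zeta$ with $|\zeta|=1$ and $\zeta\bar b=b$. Drop the constant $t$, and
replace $z$ by $\zeta z$ in the second curve of~\eqref{Eq:circles}. This shows
that $F$ is the image of $K$ under the complex linear map with matrix
\[
  \begin{pmatrix} b&0&0\\ 0&a&\zeta^2a\\ 0&c&\zeta^2\bar c\end{pmatrix}.
\]
Its determinant $\zeta^2ab(\bar c-c)$ is nonzero exactly when $\alpha$ is
regular. When it is zero, the image has real dimension at most $4$.
\end{proof}

\subsection{The Carath\'eodory number of $K$}

\begin{proposition}\label{P:K}
The body $K$ has dimension $6$ and Carath\'eodory number $4$.
\end{proposition}

\begin{proof}
Let $C\subset\C^2$ be the convex hull of $\Gamma:=\{(z,z^2)\mid |z|=1\}$. A
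nonzero real linear function restricts to $\Gamma$ as a nonzero trigonometric
polynomial of degree at most $2$ with mean zero. Its maximum is positive, so
$0$ is interior to $C$. Since $K$ contains a copy of $C$ in each of two
coordinate planes spanning $\C^3$, we have $\dim K=6$. Such a polynomial takes
any value at most four times, counted with multiplicity, so it attains its
maximum at no more than two points. Hence every boundary point of $C$ is a
convex combination of two points of $\Gamma$.

Let $N(v):=\min\{\mu\geq0\mid v\in\mu C\}$ be the gauge function of $C$. We have
just seen that every $v\in\C^2$ is a nonnegative combination of two points of
$\Gamma$ with total weight $N(v)$. Given $(x,y,y')\in K$, consider the
decompositions
\[
  (x,y,y')\ =\ (s,y,0)+(x-s,0,y')\,,\qquad s\in\C\,.
\]
Each of them writes this point as a nonnegative combination of four vertices of
$K$, with total weight
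\[
  g(s)\ :=\ N(s,y)+N(x-s,y')\,.
\]
As $K$ is the convex hull of the two copies of $C$, we have $g(s)\leq1$ for
some $s$. The function $g$ is continuous and tends to infinity with $|s|$. So
$g(s)=1$ for some $s$, and four vertices suffice.

The function $\re(y-y')$ attains its maximum at exactly four vertices of $K$,
namely $(\pm1,1,0)$ and $(\pm i,0,-1)$. These are affinely independent, so
their barycenter requires all four.
\end{proof}

\subsection{The union of the coaxial faces}

We use the standard dimension count for semialgebraic
sets~\cite[Section~2.8 and Theorem~9.3.2]{BCR}. If $Z\to Z'$ is a continuous
semialgebraic surjection whose fibers have dimension at most $d$, then
$\dim Z'\leq\dim Z\leq\dim Z'+d$, with equality on the right when every fiber
has dimension $d$.

\begin{proof}[Proof of Theorem~\ref{T:main}]
Lemmas~\ref{L:normal} and~\ref{L:seven} give (1) and the first sentence of (2).

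For (3), all but finitely many $\alpha$ are regular, by Lemma~\ref{L:regular}.
The corresponding faces have dimension $6$ and Carath\'eodory number $4$, by
Lemma~\ref{L:model} and Proposition~\ref{P:K}. By Lemma~\ref{L:distinct} they
are pairwise distinct, and none lies in a larger coaxial face. Any larger
proper face would have dimension at least $7$ and so be coaxial. Hence they are
facets.

It remains to find the dimension of the union. This is at most $9$, as the
union lies in the boundary of $V$. Let $T\subset S^1$ be finite or cofinite,
and suppose that $\dim F_{e,\alpha}\leq d$ for $\alpha\in T$. Projecting the
semialgebraic set $\{(\pm e,\alpha,w)\mid\alpha\in T,\ w\in F_{e,\alpha}\}$ to
$\RP^2\times T$ and to $W^2$ gives
\[
  \dim\bigcup_{e,\ \alpha\in T}F_{e,\alpha}\ \leq\ 2+\dim T+d\,.
\]
Equality holds if these faces are pairwise distinct and of dimension $d$,
since the second projection is then injective on their relative interiors.

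If there is no common eigenvector, the regular $\alpha$ give dimension
$2+1+6=9$. An exceptional $\alpha$ gives dimension $2+0+7=9$, by
Lemmas~\ref{L:distinct} and~\ref{L:seven}. In the remaining case no $\alpha$ is
regular or exceptional. Then the simple $\alpha$ contribute dimension at most
$2+1+4=7$ by Lemma~\ref{L:model}, and the finitely many others contribute at
most $2+0+6=8$ by Lemma~\ref{L:seven}.
\end{proof}

\end{document}
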